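\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Post's bound on cliques\\ in graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Post proved that for fixed $k$, a graph on $N\geq c_1n^{k-1}/\log^{k-2}n$ vertices with independence number below $n$ has
\[
\Omega\bigg(\binom Nk\Big(\frac{\log n}{n}\Big)^{\binom k2}\Big/\log n\bigg)
\]
copies of $K_k$. We give a short, self-contained proof by applying a minimal counterexample argument to one explicit inequality. Combined with a theorem of Hurley and Pirot, the same argument shows that any $c_1>1$ suffices for large $n$.
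\end{abstract}

\section{Introduction}

How few copies of $K_k$ can an $N$-vertex graph have when its independence number is less than $n$? We write $f(N,k,n)$ for this minimum. The question goes back to Erd\H{o}s \cite{Erdos}; see \cite{Das,Nikiforov,PV} for the case of constant $n$. Our concern is with fixed $k$ and large $n$. All logarithms are natural.

The function $f$ first becomes positive at the Ramsey number $N=r(k,n)$. For fixed $k\geq3$, the best known upper bound is
\begin{equation}\label{eq:ramsey}
r(k,n)\leq(1+o(1))\frac{n^{k-1}}{\log^{k-2}n}.
\end{equation}
Ajtai, Koml\'os and Szemer\'edi \cite{AKS} found this order of magnitude, and the constant comes from Shearer \cite{Shearer} and from Li, Rousseau and Zang \cite{LRZ}. The power of $n$ is correct by work of Mattheus and Verstraete \cite{MV} for $k=4$ and of Brada\v{c} \cite{Bradac} in general. Above the threshold, Bohman and Mubayi \cite{BM} determined the order of $f$ for $k=3$, and gave a lower bound for every $k$ that is tight up to logarithmic factors once $N=\Omega(n^{k-1})$. Post \cite{Post} then came within one logarithm of the truth, for all $N$ beyond a constant multiple of \eqref{eq:ramsey}.

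This note gives a simpler proof of Post's theorem. It also lowers his threshold to match the constant in \eqref{eq:ramsey}.

\subsection{Main Results}

We start with the theorem to be reproved, which is \cite[Theorem 1.3]{Post}. Put
\[
g(N,k,n)=\binom Nk\Big(\frac{\log n}{n}\Big)^{\binom k2},
\]
the expected number of $k$-cliques in a random graph with edge probability $(\log n)/n$.

\begin{theorem}[Post]\label{thm:post}
Each $k\geq2$ has constants $c_1,c_2>0$ such that
\[
f(N,k,n)\geq c_2\,\frac{g(N,k,n)}{\log n}
\qquad\text{whenever } n\geq2 \text{ and } N\geq c_1\frac{n^{k-1}}{\log^{k-2}n}.
\]
\end{theorem}

Post's proof follows the ratios between consecutive clique counts. From Tur\'an's theorem and a quoted bound of \cite{AKS} for graphs with few triangles, he derives two recurrences for these ratios, one of which has two alternatives. He then locates the first index at which the first alternative fails, and proves separate estimates before, at and after that index.

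We avoid this analysis by proving a stronger statement, valid for every $N$, that passes directly through an induction. Write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:main}
Let $n\geq3000$ and $p=(\log n)/(8n)$. For all $k\geq1$ and all $N$,
\[
k!\,f(N,k,n)\geq\frac{p^{\binom k2-1}}{n}\Big(N-\frac{n}{p^{k-2}}\Big)_+^k.
\]
\end{theorem}

Theorem \ref{thm:post} follows by taking $N\geq 2n/p^{k-2}$. The proof of Theorem \ref{thm:main} quotes nothing beyond H\"older's inequality and one-variable calculus. In particular, we prove the few-triangles bound that we need.

Post notes that his $c_1$ grows exponentially in $k$ and that he could not recover the constant in \eqref{eq:ramsey}. Our induction loses no constant factors, so a sharper few-triangles bound, due to Hurley and Pirot \cite{HP}, gives the following at once.

\begin{theorem}\label{thm:constant}
For $0<\eps<1$ and $n\geq n_0(\eps)$, the conclusion of Theorem \ref{thm:main} also holds with $p=(1-\eps)(\log n)/n$. Consequently, for each fixed $k$, Theorem \ref{thm:post} holds for large $n$ with any $c_1>1$ and some $c_2=c_2(k,c_1)>0$.
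\end{theorem}

\subsection{Warm-up: the basic argument}

\begin{definition}
For a graph $G$, let $|G|$ be its number of vertices and $\alpha(G)$ its independence number. Let $G_v$ be the subgraph induced by the neighbors of $v$. As in \cite{Post}, $m_k(G)$ counts ordered $k$-tuples of pairwise adjacent vertices, so $G$ has $m_k(G)/k!$ cliques of size $k$.
\end{definition}

For $k\geq2$, sorting the tuples by their first vertex, or by the position of a given vertex $v$, gives
\begin{equation}\label{eq:count}
m_k(G)=\sum_v m_{k-1}(G_v),\qquad m_k(G)-m_k(G-v)=k\,m_{k-1}(G_v).
\end{equation}
We abbreviate the two parameters in Theorem \ref{thm:main} by $R_k=n/p^{k-2}$ and $a_k=p^{\binom k2-1}/n$. They satisfy
\begin{equation}\label{eq:scale}
R_{k-1}=pR_k,\qquad a_k=p^{k-1}a_{k-1}.
\end{equation}

Theorem \ref{thm:main} implies that a $K_k$-free graph with $\alpha(G)<n$ has at most $R_k$ vertices. For orientation, here is the classical argument for this special case, from \cite{AKS} (see also \cite[Section 5]{Morris}). Suppose that $k\geq3$ and $N=|G|>R_k$. Neighborhoods of vertices are $K_{k-1}$-free and common neighborhoods of edges are $K_{k-2}$-free. By induction they have at most $R_{k-1}<pN$ and $R_{k-2}<p^2N$ vertices, respectively. Hence
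\begin{equation}\label{eq:local}
|G_v|\leq pN\quad\text{and}\quad m_2(G_v)\leq p^3N^2\qquad\text{for every vertex }v.
\end{equation}
These inequalities force an independent set of order $p^{-1}\log(1/p)$, which for our $p$ has at least $n$ vertices.

Our observation is that \emph{a smallest counterexample to Theorem \ref{thm:main} satisfies the same inequalities \eqref{eq:local}}. No vertex of such a graph lies in many $k$-cliques, since otherwise we could delete it. This can replace $K_k$-freeness in both uses of the induction hypothesis.

In the counting problem, induction on $k$ through vertex neighborhoods was used by Bohman and Mubayi \cite{BM}, and playing edges against triangles inside neighborhoods is the central idea of Post \cite{Post}. What we add is the form of the inequality in Theorem \ref{thm:main} and the reduction to \eqref{eq:local}.

\section{Proofs of the main results}

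We first find the independent set promised by \eqref{eq:local}. Apart from its constant, the next lemma is due to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The proof follows Shearer \cite{Shearer} in deleting the closed neighborhood of a random vertex. Maximizing over $w$ is a one-parameter version of the optimization over vertex weights in \cite{Davies,DDMNS,OpenAI}; see also \cite{MS}.

\begin{lemma}\label{lem:sparse}
Let $0<p<1$. If $G$ has $N\geq p^{-3/2}$ vertices and satisfies \eqref{eq:local}, then $\alpha(G)\geq\frac1{4p}\log\frac1p$.
\end{lemma}

\begin{proof}
Put $D=p^{3/2}N\geq1$, so that every neighborhood spans at most $D^2/2$ edges. We claim that for every induced subgraph $F$ of $G$ and every $0<w\leq1/D$,
\[
\alpha(F)\geq\Phi_F(w):=\big(w|F|-w^2|E(F)|\big)\log\frac1{wD}.
\]
Since $|E(G)|\leq pN^2/2$, the lemma is the case $F=G$, $w=1/(pN)$.

We induct on $|F|$, the case $|F|=0$ being trivial. The function $\Phi_F$ is positive for small $w$, tends to $0$ as $w\to0$, and vanishes at $w=1/D$. It therefore has an interior maximum, and it is enough to prove the claim there. Let $d$ be the average degree of $F$ and let $\ell=\log\frac1{wD}>0$. The equation $\Phi_F'(w)=0$ reads
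\[
\ell(1-wd)=1-wd/2.
\]
Obtain $F'$ by deleting a uniformly random vertex $v$ of $F$ together with its neighbors. On average this removes $d+1$ vertices. It removes $\sum_{u\sim v}\deg_F(u)-|E(F_v)|$ edges, and the sum has mean $\frac1{|F|}\sum_u\deg_F(u)^2\geq d^2$. Using $w\leq wD=e^{-\ell}$, we get
\begin{align*}
\Phi_F(w)-\mathbb E\,\Phi_{F'}(w)
&\leq\ell\big(w(d+1)-w^2d^2+w^2D^2/2\big)\\
&\leq wd\Big(1-\frac{wd}2\Big)+\ell e^{-\ell}+\frac{\ell e^{-2\ell}}2
\leq\frac12+\frac1e+\frac1{4e}<1.
\end{align*}
So for some $v$ we have $\alpha(F)\geq1+\alpha(F')\geq1+\Phi_{F'}(w)\geq\Phi_F(w)$.
\end{proof}

We can now count cliques.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that every graph $G$ with $\alpha(G)<n$ satisfies
\begin{equation}\label{eq:goal}
m_k(G)\geq a_k\big(|G|-R_k\big)_+^k.
\end{equation}
As $n\geq3000>e^8$, we have $1/n\leq p<1$. Thus $a_1=1/(np)\leq1$, which settles $k=1$.

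Suppose \eqref{eq:goal} fails. Choose a counterexample with $k$ least, and subject to this with $N=|G|$ least. Then $M:=N-R_k>0$. Let $v$ be any vertex and put $H=G_v$. Since \eqref{eq:goal} holds for $G-v$ but not for $G$, the second identity in \eqref{eq:count} gives
\begin{equation}\label{eq:few}
m_{k-1}(H)<\frac{a_k}{k}\big(M^k-(M-1)_+^k\big)\leq a_kM^{k-1}.
\end{equation}
For $k=2$ this says that every degree is less than $N/n-1$. The greedy algorithm then finds an independent set of size $n$, a contradiction. So $k\geq3$, and we verify \eqref{eq:local}.

First apply \eqref{eq:goal} with $k-1$ to $H$. By \eqref{eq:few} and \eqref{eq:scale},
\[
a_{k-1}\big(|H|-pR_k\big)_+^{k-1}\leq m_{k-1}(H)<a_{k-1}(pM)^{k-1}.
\]
Hence $|H|<pR_k+pM=pN$.

Next apply \eqref{eq:goal} with $k-2$ to each $H_u$, where $u\in V(H)$. Writing $z_u=(|H_u|-p^2R_k)_+$, we obtain from \eqref{eq:count}, \eqref{eq:few} and \eqref{eq:scale} that
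\[
a_{k-2}\sum_u z_u^{k-2}\leq\sum_u m_{k-2}(H_u)=m_{k-1}(H)<a_{k-2}\cdot pM\cdot(p^2M)^{k-2}.
\]
Both $|H|$ and $pM$ are at most $pN$, so H\"older's inequality gives
\[
\Big(\sum_u z_u\Big)^{k-2}\leq(pN)^{k-3}\sum_u z_u^{k-2}\leq(pN\cdot p^2M)^{k-2}.
\]
Therefore
\[
m_2(H)=\sum_u|H_u|\leq|H|\,p^2R_k+\sum_u z_u\leq pN\cdot p^2(R_k+M)=p^3N^2.
\]

Thus $G$ satisfies \eqref{eq:local}. Also $N>R_k\geq n/p\geq p^{-2}$, so Lemma \ref{lem:sparse} applies. Since $1/p\geq\sqrt n$, it yields
\[
\alpha(G)\geq\frac{2n}{\log n}\log\frac1p\geq n,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
For $n\geq3000$ we have
\[
R_k=8^{k-2}\frac{n^{k-1}}{\log^{k-2}n},\qquad
a_k=8^{1-\binom k2}\Big(\frac{\log n}{n}\Big)^{\binom k2}\Big/\log n.
\]
If $N\geq2R_k$, then Theorem \ref{thm:main} gives $f(N,k,n)\geq a_k(N/2)^k/k!\geq2^{-k}a_k\binom Nk$, as required. For the finitely many $n<3000$, use $f(N,k,n)\geq f(N,k,3000)$ and adjust $c_1$ and $c_2$.
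\end{proof}

\subsection{The leading constant}

The proof of Theorem \ref{thm:post} is now complete. For Theorem \ref{thm:constant} we replace Lemma \ref{lem:sparse} by \cite[Corollary 1]{HP}, which is proved there even for list coloring.

\begin{theorem}[Hurley--Pirot]\label{thm:HP}
Suppose $G$ has maximum degree $\Delta$ and each neighborhood spans at most $\Delta^2/t$ edges, where $1\leq t\leq\Delta^2+1$. Then, as $t\to\infty$,
\[
\chi(G)\leq(1+o(1))\frac{\Delta}{\log\min\{\Delta,t\}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $p=(1-\eps)(\log n)/n$ with $n$ large. Until its last paragraph, the proof of Theorem \ref{thm:main} used only that $1/n\leq p<1$. So it suffices to show that a graph $G$ on $N>n/p$ vertices satisfying \eqref{eq:local} has $\alpha(G)\geq n$.

Add to $G$ a disjoint star with $\Delta=\lceil pN\rceil$ leaves. The resulting graph has maximum degree $\Delta>n\geq1/p$, and each of its neighborhoods spans at most $p\Delta^2$ edges. Theorem \ref{thm:HP} with $t=1/p$ gives
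\[
\chi(G)\leq(1+o(1))\frac{pN}{\log(1/p)}=(1-\eps+o(1))\frac Nn
\]
as $n\to\infty$, uniformly in $N$. Hence $\alpha(G)\geq N/\chi(G)\geq n$ for $n\geq n_0(\eps)$.

Given $k\geq2$ and $c_1>1$, choose $\eps$ so that $\theta:=(1-\eps)^{2-k}/c_1<1$. If $N\geq c_1n^{k-1}/\log^{k-2}n$, then $R_k\leq\theta N$. So we may take $c_2=(1-\theta)^k(1-\eps)^{\binom k2-1}$.
\end{proof}

\section{Concluding Remarks}

Letting $\eps\to0$ in Theorem \ref{thm:constant} shows that
\[
f(N,k,n)\geq(1-o(1))\,\frac{g(N,k,n)}{\log n}
\]
when $k$ is fixed, $n\to\infty$, and $N$ grows faster than $n^{k-1}/\log^{k-2}n$. Also, the lower bounds on $n$ in Theorem \ref{thm:main} and in the first assertion of Theorem \ref{thm:constant} do not depend on $k$, so $k$ may grow with $n$ there.

We have not revisited the other results of \cite{Post}. These include the upper bound constructions and the estimates for cliques of size less than $k$, which Post obtains from the same ratio analysis as Theorem \ref{thm:post}.

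In our proof the factor $1/\log n$ comes from the base cases. For $k=2$ only the greedy bound is available, so $a_2$ is $1/n$ rather than $p$, and each later step gains the full factor $p^{k-1}$. Post shows that the loss is real for $k\leq4$, and for every $k$ at which \eqref{eq:ramsey} has the right order of magnitude. The remaining question is his.

\begin{problem}[Post]
Fix $k\geq5$. Is $g(N,k,n)/\log n$ the true order of $f(N,k,n)$ once $N$ is large enough compared with $n$?
\end{problem}

\end{document}
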